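\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}[1]{\langle #1\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}

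\begin{document}

\title{\bfseries Hyperbolic Poisson zero cells near criticality:\\ all volume moments and the Brownian tree limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $Z_o$ be the zero cell of a Poisson hyperplane tessellation of hyperbolic space of dimension $d\ge2$. At the critical intensity, B\"uhler and Th\"ale showed that the volume of $Z_o$ inside a ball of radius $R$ has second moment of order $R^3$. We prove that for every $k$ the $k$th moment is asymptotic to an explicit multiple of $R^{2k-1}$, and we find the exact rate at which each moment of the full volume diverges as the intensity decreases to its critical value. We also obtain sharp asymptotics, with explicit constants, for the tails of the radius and the volume of the critical cell and for the probability that a slightly subcritical cell is unbounded. Finally, we show that the critical cell, conditioned to be large and rescaled, converges to the Brownian continuum random tree in the Gromov--Hausdorff--Prokhorov topology.
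\end{abstract}

\section{Introduction and main results}

A motion invariant Poisson process of hyperplanes cuts $\RR^d$ into convex polytopes, and a change of the intensity only rescales the picture; see \cite{HS} for the theory of these tessellations. In hyperbolic space $\HH^d$, $d\ge 2$, the same construction has a phase transition. Let $Z_o$ be the zero cell, that is, the cell containing a fixed point $o$, and let $\gamma>0$ be the intensity, normalized as in \cite{BT}. Then $Z_o$ is almost surely bounded if and only if
\[
\gamma\ \ge\ \gamma_c\coloneqq\sqrt\pi\,(d-1)\frac{\Gamma(\frac{d+1}2)}{\Gamma(\frac d2)} .
\]
This is due to \cite{PB,BJST} in the plane and to \cite{GKT,BGR} in general, the critical case being the subject of \cite{BGR}. As in \cite{BT}, intensities $\gamma>\gamma_c$ are called supercritical.

How large is the cell at and near $\gamma_c$? Let $B_R$ be the closed ball of radius $R$ around $o$, let $S_R$ be its boundary, and put
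\[
V\coloneqq\cH^d(Z_o),\quad V_R\coloneqq\cH^d(Z_o\cap B_R),\quad X_R\coloneqq\cH^{d-1}(Z_o\cap S_R),\quad \rho\coloneqq\sup_{x\in Z_o}d_h(o,x),
\]
where $d_h$ is the hyperbolic distance and $\cH^j$ is Hausdorff measure. First volume moments were computed in \cite{BHT}. B\"uhler and Th\"ale \cite{BT} proved that $cR^3\le\EE V_R^2\le CR^3$ for large $R$ at $\gamma_c$. They also found a closed formula for $\EE V^2$ when $\gamma>\gamma_c$, deduced that it diverges like $(\gamma-\gamma_c)^{-3}$, and pointed out the analogy with Galton--Watson processes and mean-field percolation. Their proofs use that the probability for two points to lie in $Z_o$ is a function of the perimeter of a triangle. We replace this identity by an asymptotic description valid for any number of points.

Our results are expressed in terms of
\[
a_d\coloneqq\frac{\omega_d}{2^{d-1}},\qquad b_d\coloneqq\omega_{d-1},\qquad \eps\coloneqq(d-1)\frac{\gamma-\gamma_c}{\gamma_c},\qquad\text{where }\ \omega_j\coloneqq\frac{2\pi^{j/2}}{\Gamma(j/2)} .
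\]
They hold for all $d\ge2$, and $f\sim g$ means $f/g\to1$. The first one sharpens \cite[Theorem 1]{BT} to an asymptotic equality and extends it to all orders.

\begin{theorem}[Critical moments]\label{thm:critical}
Let $\gamma=\gamma_c$. For every integer $k\ge1$, as $R\to\infty$,
\[
\EE V_R^k\sim m_k\,a_d\,b_d^{k-1}R^{2k-1},\qquad\text{where}\quad \sum_{k\ge1}m_k\frac{z^k}{k!}=\sqrt{2z}\,\tan\sqrt{z/2}.
\]
In particular $m_1=1$, $m_2=\frac13$, $m_3=\frac15$, and $\operatorname{Var}V_R\sim\frac{\omega_d\,\omega_{d-1}}{3\cdot2^{d-1}}R^3$.
\end{theorem}

The second result describes the approach to $\gamma_c$ from above. We set $(-1)!!=1$.

\begin{theorem}[Divergence of the supercritical moments]\label{thm:super}
If $\gamma>\gamma_c$, all moments of $V$ are finite. For every integer $k\ge1$, as $\gamma\downarrow\gamma_c$,
\[
\EE V^k\sim(2k-3)!!\;a_d\,b_d^{k-1}\,\eps^{-(2k-1)}.
\]
\end{theorem}

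For $k=1,2$ these are the asymptotics of \cite{BHT,BT}. For example, if $d=3$ then $\gamma_c=4$, and both Theorem \ref{thm:super} and the closed formula of \cite{BT} give $\EE V^2\sim16\pi^2(\gamma-4)^{-3}$. We do not obtain closed formulas at a fixed intensity.

Next we consider the radius. For $d=2$, Tykesson and Calka \cite{TC} proved that $\PP(\rho\ge R)$ is of order $1/R$ at $\gamma_c$, by an argument that uses the ordering of directions on the circle. We obtain the exact asymptotics in every dimension and in the whole window $\gamma-\gamma_c=O(1/R)$. The result is the analogue of the theorems of Kolmogorov and Yaglom on branching processes.

\begin{theorem}[Radius in the critical window]\label{thm:radius}
Let $R\to\infty$ and let $\gamma$ vary so that $\eps R\to\beta\in\RR$. Then
\[
R\,\PP(\rho\ge R)\to\Theta_\beta\coloneqq\frac{2a_d}{b_d}\cdot\frac{\beta}{e^\beta-1}.
\]
Given $\rho\ge R$, the variable $X_R/R$ converges in distribution to an exponential variable with mean $\sigma_\beta\coloneqq\frac{b_d}2\cdot\frac{1-e^{-\beta}}\beta$. For $\beta=0$, both quotients involving $\beta$ are read as $1$.
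\end{theorem}

\begin{corollary}[Onset of unboundedness]\label{cor:theta}
As $\gamma\uparrow\gamma_c$,
\[
\PP(Z_o\text{ is unbounded})\sim\frac{2^{3-d}}{d-1}\,(\gamma_c-\gamma).
\]
\end{corollary}

For visibility in the planar Boolean model, a linear law of this kind is proved up to constants in \cite{TC}.

Our last theorem identifies the shape of a large critical cell. Consider the rooted measured metric space
\[
\cZ_R\coloneqq\Big(Z_o,\ \frac{d_h}R,\ o,\ \frac{4}{b_dR^2}\,\cH^d|_{Z_o}\Big).
\]
For such a space we write $M$ for the total mass and $\hgt$ for the largest distance from the root. Let $\bn$ be the distribution of the Brownian continuum random tree under It\^o's excursion measure, see Section \ref{sec:trees}.

\begin{theorem}[Brownian tree limit]\label{thm:crt}
Let $\gamma=\gamma_c$ and $s>0$. As $R\to\infty$,
\[
\PP(\cZ_R\in\cdot\mid M(\cZ_R)>s)\to\bn(\,\cdot\mid M>s)\qquad\text{and}\qquad
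\PP(\cZ_R\in\cdot\mid \rho\ge R)\to\bn(\,\cdot\mid\hgt\ge1)
\]
weakly in the rooted Gromov--Hausdorff--Prokhorov topology.
\end{theorem}

The proof also gives the tail of the critical volume.

\begin{corollary}[Critical volume tail]\label{cor:tail}
If $\gamma=\gamma_c$, then $\PP(V>v)\sim a_d\sqrt{2/(\pi b_d)}\;v^{-1/2}$ as $v\to\infty$.
\end{corollary}

Thus, at criticality, $\PP(\rho\ge R)\sim\pi/R$ and $\PP(V>v)\sim\sqrt{\pi/v}$ for $d=2$, while $\PP(\rho\ge R)\sim1/R$ and $\PP(V>v)\sim1/\sqrt v$ for $d=3$. All exponents above are those of mean-field percolation. Gusakova, Kabluchko and Th\"ale \cite{GuKT} recently showed that the volume $V^{\rm typ}$ of the critical typical cell has finite mean and infinite variance, and that $V$ is its size-biased version. Corollary \ref{cor:tail} refines this to
\[
\PP(V^{\rm typ}>v)=\EE V^{\rm typ}\;\EE[V^{-1};V>v]\sim\tfrac13\,\EE V^{\rm typ}\,a_d\sqrt{2/(\pi b_d)}\;v^{-3/2}.
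\]

Several of our methods come from other models. Building a tree one branch at a time goes back to Aldous \cite{Aldous}. The method of moments for random metric measure spaces, in a form that needs no survival estimate, is developed by Foutel-Rodier \cite{FR}, and the role of lower mass bounds is explained in \cite{ALW}. The route from $k$-point functions to scaling limits and sharp one-arm asymptotics has recently been followed for high-dimensional percolation \cite{CCHS,BH,CCFK}. The induction over scales in Lemma \ref{lem:apriori} is modelled on Kozma and Nachmias \cite{KN}. The inputs specific to hyperplanes are a four-point inequality (Lemma \ref{lem:four}), the resulting rule for adding a point (Proposition \ref{prop:add}), and a substitute for the branching property (Lemma \ref{lem:decouple}).

\smallskip
Section \ref{sec:prelim} collects background material. Theorems \ref{thm:critical} and \ref{thm:super} are proved in Section \ref{sec:moments}, Theorem \ref{thm:radius} and Corollary \ref{cor:theta} in Section \ref{sec:radius}, and Theorem \ref{thm:crt} and Corollary \ref{cor:tail} in Section \ref{sec:crt}.

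\section{Preliminaries}\label{sec:prelim}

We put $n\coloneqq d-1$ and assume $|\eps|\le\frac12$ unless stated otherwise. Positive constants $c,C$ may change from line to line. They may depend on $d$ and on parameters declared fixed, but not on $R$ or $\gamma$. A limit \emph{in the window} is taken along a sequence of pairs $(R,\gamma)$ with $R\to\infty$ and $\eps R\to\beta\in\RR$.

\subsection{Hyperbolic space}

Write $|x|\coloneqq d_h(o,x)$, $[x,y]$ for a geodesic segment and $B(x,r)$ for a closed ball. The symbol $dx$ stands for $\cH^n$ in integrals over spheres and for $\cH^d$ otherwise. In the Klein model, segments and hyperplanes are Euclidean ones, and a point at hyperbolic distance $r$ from the centre has Euclidean norm $\tanh r$. The Gromov product
\[
(x|y)\coloneqq\tfrac12\big(|x|+|y|-d_h(x,y)\big)
\]
lies in $[0,|x|\wedge|y|]$, and $(x|x)=|x|$.

\begin{lemma}\label{lem:gromov}
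Let $r,s>0$ and $y\in S_s$.
\begin{enumerate}
\item[(a)] For $\tau\ge0$ we have $\cH^n(\{x\in S_r:(x|y)\ge\tau\})\le Ce^{n(r-\tau)}$.
\item[(b)] On $[1,r\wedge s-1]$, the image of $\cH^n|_{S_r}$ under $x\mapsto(x|y)$ has density
\[
b_d\,e^{n(r-\tau)}\big(1+O(e^{-2\tau}+e^{-2(r\wedge s-\tau)})\big).
\]
\end{enumerate}
The constants depend only on $d$.
\end{lemma}

\begin{proof}
The angle $\vartheta\in[0,\pi]$ at $o$ between $x$ and $y$ has density $b_d\sinh^n(r)\sin^{n-1}\vartheta$. The law of cosines reads $\cosh d_h(x,y)=\cosh(r-s)+2\sinh r\sinh s\,\sin^2(\vartheta/2)$. With $\tau=(x|y)$ this gives
\[
w\coloneqq\sin^2\frac\vartheta2=\frac{\sinh(r-\tau)\sinh(s-\tau)}{\sinh r\,\sinh s}
=e^{-2\tau}\,\frac{(1-e^{-2(r-\tau)})(1-e^{-2(s-\tau)})}{(1-e^{-2r})(1-e^{-2s})}\le e^{-2\tau}.
\]
Hence $\vartheta\le\pi e^{-\tau}$, which proves (a). Changing variables from $\vartheta$ to $w$ and then to $\tau$, we find the density
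\[
b_d\,2^{n-1}\sinh^n(r)\,w^{n/2}(1-w)^{n/2-1}\big(\coth(r-\tau)+\coth(s-\tau)\big),
\]
and (b) follows.
\end{proof}

\begin{lemma}\label{lem:obtuse}
Let $r>0$ and $y\in S_r\cap[o,x]$. A hyperplane that meets both $B_r$ and $[y,x]$ also meets $B(y,1)$.
\end{lemma}

\begin{proof}
Use the Klein model centred at $y$. The tangent hyperplane of $B_r$ at $y$ is orthogonal to $[y,x]$ and has $B_r$ on the other side. So points $p\in B_r$ and $p'\in[y,x]$ have non-positive scalar product, and their Euclidean midpoint has norm at most $1/\sqrt2<\tanh1$. A hyperplane through $p$ and $p'$ contains this midpoint.
\end{proof}

\subsection{Trees and moments}\label{sec:trees}

Let $\MM_k$ be the closed set of symmetric $k\times k$ matrices $t$ with $0\le t_{ij}\le t_{ii}\wedge t_{jj}$, and put $\hgt(t)\coloneqq\max_it_{ii}$. For a tuple $\bx=(x_1,\dots,x_k)$ in a rooted metric space, let $T(\bx)\in\MM_k$ be its matrix of Gromov products with respect to the root. It determines all distances between the root and the points $x_i$. In $\HH^d$ we set $T_R(\bx)\coloneqq T(\bx)/R$.

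A \emph{$k$-tree} has a root of degree one, $k$ further leaves labelled $1,\dots,k$, and $k-1$ vertices of degree three. Its $2k-1$ edges have positive lengths, whose sum is denoted by $\ell$. There are $(2k-3)!!$ shapes. We identify a $k$-tree with the matrix $t\in\MM_k$ of its leaves. Let $\lambda_k$ be Lebesgue measure on the edge lengths, summed over the shapes.

For $t\in\MM_k$ put $t_1^-\coloneqq0$ and $t_i^-\coloneqq\max_{j<i}t_{ij}$. For $0\le\tau\le h$ let $t^{i,\tau,h}\in\MM_{k+1}$ be the extension of $t$ with entries $\tau\wedge t_{ij}$ in position $(k+1,j)$, $j\le k$, and $h$ in position $(k+1,k+1)$. Given $\beta\in\RR$, define
\[
(K_h\phi)(t)\coloneqq\sum_{i=1}^k\int_{t_i^-\wedge h}^{t_{ii}\wedge h}e^{-\beta(h-\tau)}\,\phi(t^{i,\tau,h})\,d\tau .
\]
This operator maps continuous functions on $\MM_{k+1}$ to continuous functions on $\MM_k$.

If $t$ is a $k$-tree, the pairs $(i,\tau)$ with $t_i^-<\tau\le t_{ii}$ list its non-root points exactly once, $(i,\tau)$ being the point at height $\tau$ on the path to leaf $i$. The tree $t^{i,\tau,h}$ is obtained by attaching an edge of length $h-\tau$ at that point. Every $(k+1)$-tree arises in exactly one such way, and the change of variables has Jacobian one. Therefore
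\begin{equation}\label{eq:lambda}
\int\phi\,e^{-\beta\ell}\,d\lambda_k=\int_{(0,\infty)^k}e^{-\beta h_1}(K_{h_2}\cdots K_{h_k}\phi)(h_1)\,dh_1\cdots dh_k .
\end{equation}

\begin{lemma}\label{lem:treeint}
We have $\lambda_k(\hgt\le h)=m_kh^{2k-1}$, and $m_k\le C^kk!$ with an absolute constant $C$. Moreover, $b_d^{k-1}(K_1^{k-1}\mathbf 1)(1)=k!\,\sigma_\beta^{k-1}$.
\end{lemma}

\begin{proof}
Let $u_k(h)\coloneqq\lambda_k(\hgt\le h)$. Then $u_1(h)=h$. For $k\ge2$, splitting at the lowest branch point gives $u_k(h)=\frac12\sum_{j=1}^{k-1}\binom kj\int_0^hu_j(s)u_{k-j}(s)\,ds$. So $U=\sum_ku_kz^k/k!$ is the unique formal solution of $\partial_hU=z+U^2/2$ vanishing at $h=0$, namely $\sqrt{2z}\tan(h\sqrt{z/2})$. This function is analytic near $z=0$, which proves the first two claims.

A tree with all leaves at height $1$ and branch points at heights $\tau_1,\dots,\tau_{j-1}$ has $N_j\coloneqq1+\#\{i<j:\tau_i<\tau_j\}$ points at height $\tau_j$. Hence
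\[
(K_1^{k-1}\mathbf 1)(1)=\int_{[0,1]^{k-1}}\prod_{j=1}^{k-1}N_j\,e^{-\beta(1-\tau_j)}\,d\tau_j .
\]
If the $\tau_j$ are i.i.d.\ with density proportional to $e^{-\beta(1-\tau)}$, the relative ranks $N_j$ are independent and uniform on $\{1,\dots,j\}$. Their product has mean $k!/2^{k-1}$, and $\int_0^1e^{-\beta(1-\tau)}d\tau=2\sigma_\beta/b_d$.
\end{proof}

A positive Brownian excursion $e$ codes a compact real tree $\cT$ through the pseudometric $e(s)+e(t)-2\min_{[s,t]}e$. The root is the class of $0$, and the image $\mathsf m$ of Lebesgue measure has full support. We regard $\cT$ as an element of the Polish space of compact rooted measured metric spaces with the Gromov--Hausdorff--Prokhorov distance $d_{\rm GHP}$, see \cite{ADH}. Its distribution $\bn$ under It\^o's measure is normalized by $\bn(\hgt\ge h)=1/(2h)$, so that $\bn(M>s)=(2\pi s)^{-1/2}$. A theorem of Le Gall \cite{LG93}, see also \cite[Chapter III]{LG99}, states that for measurable $\phi\ge0$,
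\begin{equation}\label{eq:legall}
\bn\Big[\int_{\cT^k}\phi(T(\bx))\,\mathsf m^{\otimes k}(d\bx)\Big]=4^{k-1}\int\phi\,d\lambda_k .
\end{equation}
It is usually formulated for ordered times and planar trees, with constant $2^{k-1}$. The second factor $2^{k-1}$ counts the planar orderings of a labelled shape.

We use the method of moments in the following form.

\begin{lemma}\label{lem:mom}
Let $k\ge1$, and let $\pi_R,\pi$ be measures on $(0,\infty)$ with $\int s^j\,\pi_R(ds)\to\int s^j\,\pi(ds)\le C^jj!$ for all integers $j\ge k$. Then $\int f\,d\pi_R\to\int f\,d\pi$ for every bounded, $\pi$-a.e.\ continuous $f$ that vanishes near $0$.
\end{lemma}

\begin{proof}
The finite measure $s^k\pi(ds)$ has an exponential moment and is thus determined by its moments. So $s^k\pi_R(ds)$ converges to it weakly. Now integrate $s^{-k}f(s)$.
\end{proof}

\subsection{Hyperbolic Poisson hyperplane processes}

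Let $\nu$ be the isometry invariant measure on hyperplanes for which the hyperplanes meeting a segment have measure equal to its length. The process $\eta$ of intensity $\gamma$ is the Poisson process with intensity measure $\alpha\nu$, where
\[
\alpha\coloneqq n\gamma/\gamma_c=n+\eps .
\]
Let $[K]$ be the set of hyperplanes meeting $K\subset\HH^d$, and let $\sep x$ be the set of those separating $o$ from $x$. Separation is always strict; the hyperplanes through a given point form a null set. Thus $x\in Z_o$ if and only if $\eta(\sep x)=0$. Since $\nu(\sep x)=|x|$ and $\nu(\sep x\triangle\sep y)=d_h(x,y)$,
\begin{equation}\label{eq:basic}
\nu(\sep x\cap\sep y)=(x|y),\qquad \EE X_r=\omega_d\sinh^n(r)\,e^{-\alpha r}=a_d(1-e^{-2r})^ne^{-\eps r}.
\end{equation}
For a tuple $\bx=(x_1,\dots,x_k)$ and a further point $x$,
\begin{equation}\label{eq:cond}
p_\bx(x)\coloneqq\PP(x\in Z_o\mid x_1,\dots,x_k\in Z_o)=e^{-\alpha(|x|-G(x))},\qquad G(x)\coloneqq\nu\Big(\sep x\cap\bigcup_{j}\sep{x_j}\Big).
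\end{equation}
We write $\PP_z\coloneqq\PP(\,\cdot\mid z\in Z_o)$ and $\EE_z$ for the corresponding expectation. The $\sigma$-field generated by the restriction of $\eta$ to $[B_r]$ is denoted by $\cF_r$. It determines $Z_o\cap B_r$.

\section{Volume moments: Proofs of Theorems \ref{thm:critical} and \ref{thm:super}}\label{sec:moments}

\subsection{Adding one point}

Four points can be split into two pairs in three ways. In a tree, at most one of the splittings is produced by cutting an edge. The following inequality, which has the form of the classical collar lemma, is a quantitative version of this for hyperplanes. Let $\nu(xy:x'y')$ be the measure of the hyperplanes separating $\{x,y\}$ from $\{x',y'\}$.

\begin{lemma}\label{lem:four}
For all $y_1,\dots,y_4\in\HH^d$,
\[
\sinh\big(\tfrac12\nu(y_1y_2:y_3y_4)\big)\,\sinh\big(\tfrac12\nu(y_1y_3:y_2y_4)\big)\le1 .
\]
\end{lemma}

\begin{proof}
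Take a shortest segment from $[y_1,y_2]$ to $[y_3,y_4]$ and let $D$ be its length. Every hyperplane of the first kind crosses it, so $\nu(y_1y_2:y_3y_4)\le D$, and we may assume $D>0$. Use the Klein model in which this segment lies on the first axis with its midpoint at the centre. By minimality, $y_1,y_2$ have first coordinate at most $-\tanh(D/2)$, and $y_3,y_4$ have first coordinate at least $\tanh(D/2)$. All four points are therefore within Euclidean distance $1/\cosh(D/2)$ of the axis.

It follows that each of $[y_1,y_3]$ and $[y_2,y_4]$ contains a point with first coordinate $0$ and norm at most $1/\cosh(D/2)$. These two points are within hyperbolic distance $\arsinh(1/\sinh(D/2))$ of the centre, and every hyperplane of the second kind separates them. Hence $\nu(y_1y_3:y_2y_4)\le2\arsinh(1/\sinh(D/2))$.
\end{proof}

Put $\psi(L)\coloneqq2\arsinh(1/\sinh(L/2))$. This function decreases to $0$, and $\psi(2)<2$. For the rest of this subsection fix $k$, let $\bx$ and $G$ be as in \eqref{eq:cond}, and set $g(x)\coloneqq\max_j(x|x_j)$.

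\begin{lemma}\label{lem:overlap}
\begin{enumerate}
\item[(a)] For all $x$ we have $G(x)\le g(x)+2k$.
\item[(b)] If $\tau=(x|x_i)$ satisfies $|\tau-(x_i|x_j)|\ge L>0$ for all $j\le k$, then
\[
0\le G(x)-\tau\le k\psi(L)\qquad\text{and}\qquad\big|(x|x_j)-\tau\wedge(x_i|x_j)\big|\le\psi(L)\quad\text{for all }j\le k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For given $i,j$, let $\nu_0\coloneqq\nu(\sep x\cap\sep{x_i}\cap\sep{x_j})$ and
\[
\nu_1\coloneqq\nu(xx_j:ox_i),\qquad\nu_2\coloneqq\nu(xx_i:ox_j),\qquad\nu_3\coloneqq\nu(x_ix_j:ox).
\]
By \eqref{eq:basic}, $(x|x_j)=\nu_0+\nu_1$, $(x|x_i)=\nu_0+\nu_2$ and $(x_i|x_j)=\nu_0+\nu_3$. Lemma \ref{lem:four} applies to any two of $\nu_1,\nu_2,\nu_3$. Since $\nu_1$ is the measure of $(\sep x\cap\sep{x_j})\setminus\sep{x_i}$, the non-negative number $G(x)-(x|x_i)$ is at most the sum of the $\nu_1$ over $j$.

For (a), choose $i$ with $(x|x_i)=g(x)$. Then $\nu_1\le\nu_2$, so $\sinh(\nu_1/2)\le1$ and $\nu_1\le2$. In (b) we have $|\nu_2-\nu_3|\ge L$, so $\nu_2\vee\nu_3\ge L$. Hence $\nu_1$ and $\nu_2\wedge\nu_3$ both lie in $[0,\psi(L)]$. Their difference is $(x|x_j)-\tau\wedge(x_i|x_j)$.
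\end{proof}

Lemmas \ref{lem:gromov}(a) and \ref{lem:overlap}(a) give, for every integer $m\ge0$,
\begin{equation}\label{eq:crude}
\int_{S_r}\mathbf 1\{m\le g(x)<m+1\}\,p_\bx(x)\,dx\le Ce^{-\eps(r-m)}\,\mathbf 1\{m\le r\wedge\max_j|x_j|\},
\end{equation}
with $C$ depending only on $d$ and $k$. The next proposition is the sharp form of this bound. It says that on scale $R$ a new point branches off the tree spanned by the old points at rate $b_d$ per unit length.

\begin{proposition}\label{prop:add}
Fix $h_0>0$ and a continuous function $\phi$ on $\MM_{k+1}$. In the window,
\[
\frac1R\int_{S_{hR}}\phi(T_R(\bx,x))\,p_\bx(x)\,dx-b_d\,(K_h\phi)(T_R(\bx))\to0,
\]
uniformly in $h\in(0,h_0]$ and $\bx\in B_{h_0R}^k$.
\end{proposition}

\begin{proof}
Put $r\coloneqq hR$ and $t\coloneqq T_R(\bx)$. All matrices below lie in a fixed compact set, on which $\phi$ is bounded and uniformly continuous. Also, $|\eps|r$ is bounded. Let $L\ge5$ and define
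\begin{gather*}
\cE\coloneqq\{0,r\}\cup\{(x_i|x_j):1\le i,j\le k\},\\
I_i\coloneqq\{\tau:Rt_i^-<\tau<|x_i|\wedge r,\ \dist(\tau,\cE)\ge L\},\qquad A_i\coloneqq\{x\in S_r:(x|x_i)\in I_i\}.
\end{gather*}
Note that $Rt_i^-$ and $|x_i|\wedge r$ belong to $\cE$.

The sets $A_i$ are disjoint. Indeed, if $j<i$ and $x\in A_j$, then Lemma \ref{lem:overlap}(b) gives $(x|x_i)\le(x_i|x_j)+2<Rt_i^-+L$, so $x\notin A_i$.

Next we show that every $x\in S_r$ with $\dist(g(x),\cE)\ge L+2$ lies in some $A_i$. Lemma \ref{lem:overlap}(b), applied to an index attaining $g(x)$, shows that for each $j$
\begin{equation}\label{eq:dicho}
(x|x_j)\ge g(x)-2\qquad\text{or}\qquad(x|x_j)\le g(x)-L .
\end{equation}
Let $i$ be the least index satisfying the first alternative, and let $\tau\coloneqq(x|x_i)$. Then $\dist(\tau,\cE)\ge L$, and in particular $0<\tau<|x_i|\wedge r$. If $(x_i|x_j)>\tau$ for some $j<i$, then Lemma \ref{lem:overlap}(b) gives $(x|x_j)\ge\tau-2\ge g(x)-4$. By \eqref{eq:dicho} this contradicts the minimality of $i$. Hence $\tau>Rt_i^-$ and $x\in A_i$.

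Outside $\bigcup_iA_i$, the function $g$ thus takes its values in $O(L)$ unit intervals. By \eqref{eq:crude}, this part of the sphere contributes $O(L/R)$ to the normalized integral.

For $x\in A_i$ and $\tau=(x|x_i)$, Lemma \ref{lem:overlap}(b) shows that $p_\bx(x)=e^{-\alpha(r-\tau)}(1+O(\psi(L)))$ and that the entries of $T_R(\bx,x)$ and $t^{i,\tau/R,h}$ differ by at most $2/R$. By Lemma \ref{lem:gromov}(b), the contribution of $A_i$ is therefore
\[
\frac{b_d}R\int_{I_i}e^{-\eps(r-\tau)}\phi(t^{i,\tau/R,h})\,d\tau+O\big(\psi(L)+e^{-2L}\big)+o(1).
\]
Dropping the condition $\dist(\tau,\cE)\ge L$ from $I_i$ changes this by $O(L/R)$, and replacing $\eps$ by $\beta/R$ changes it by $o(1)$. The main terms then add up to $b_d(K_h\phi)(t)$. All errors are uniform in $h$ and $\bx$. Let $R\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:critical} and \ref{thm:super}}

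Let $\phi$ be continuous on $\MM_k$, let $h_1,\dots,h_k\in(0,h_0]$ and let $x_1\in S_{h_1R}$. We have $\PP_{x_1}(x_2,\dots,x_k\in Z_o)=\prod_{j=2}^kp_{(x_1,\dots,x_{j-1})}(x_j)$. Integrating out $x_k,\dots,x_2$ in turn with Proposition \ref{prop:add}, we obtain in the window
\begin{equation}\label{eq:spheres}
R^{1-k}\,\EE_{x_1}\int_{Z_o\cap S_{h_2R}}\!\!\cdots\int_{Z_o\cap S_{h_kR}}\phi(T_R(\bx))\,dx_k\cdots dx_2\to b_d^{k-1}(K_{h_2}\cdots K_{h_k}\phi)(h_1).
\end{equation}
Here we used that, by \eqref{eq:crude}, each of the kernels $R^{-1}p_\bx(x)\,dx$ on these spheres has uniformly bounded mass. For the same reason the left-hand side is bounded uniformly in $h_1,\dots,h_k\le h_0$. Polar coordinates, dominated convergence, \eqref{eq:basic} and \eqref{eq:lambda} now give
\begin{equation}\label{eq:balls}
R^{1-2k}\,\EE\int_{(Z_o\cap B_{h_0R})^k}\phi(T_R(\bx))\,d\bx\to a_d\,b_d^{k-1}\int_{\{\hgt\le h_0\}}\phi\,e^{-\beta\ell}\,d\lambda_k .
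\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Take $\beta=0$, $h_0=1$ and $\phi=\mathbf 1$ in \eqref{eq:balls}, and apply Lemma \ref{lem:treeint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Let $0<\eps\le\frac12$ and $w(\bx)\coloneqq1+\eps\max_i|x_i|$. If $x\in S_r$ and $m\le r\wedge\max_i|x_i|$, then $w(\bx,x)\le w(\bx)(1+\eps(r-m))$. For fixed $j\ge1$, \eqref{eq:crude} thus yields
\[
\int_{\HH^d}w(\bx,x)^jp_\bx(x)\,dx\le Cw(\bx)^j\sum_{0\le m\le\max_i|x_i|}\int_0^\infty(1+\eps s)^je^{-\eps s}\,ds\le C\eps^{-2}w(\bx)^{j+1}.
\]
By \eqref{eq:basic}, $\int w(x_1)^k\,\PP(x_1\in Z_o)\,dx_1\le C/\eps$. Integrating out the points one at a time, we get
\[
\EE\int_{Z_o^k}w(\bx)\,d\bx\le C\eps^{1-2k}.
\]
So $\EE V^k<\infty$. This extends to $\eps>\frac12$, since adding hyperplanes can only shrink the cell. As $w>h_0$ outside $B_{h_0/\eps}^k$, we also get
\[
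0\le\eps^{2k-1}\big(\EE V^k-\EE V_{h_0/\eps}^k\big)\le C/h_0 .
\]
Apply \eqref{eq:balls} with $R=1/\eps$, $\beta=1$ and $\phi=\mathbf 1$, and let $h_0\to\infty$. The claim follows because each of the $(2k-3)!!$ shapes contributes $1$ to $\int e^{-\ell}d\lambda_k$.
\end{proof}

\section{The radius of the zero cell: Proof of Theorem \ref{thm:radius} and its corollary}\label{sec:radius}

Moment asymptotics alone do not exclude long branches of negligible volume, so we first show that such branches are rare. Put $q(r)\coloneqq\PP(\rho\ge r)=\PP(Z_o\cap S_r\ne\emptyset)$.

\subsection{Long branches carry volume}

For $x\in S_{r+s}$, let $x^{(r)}$ be the point where $[o,x]$ crosses $S_r$.

\begin{lemma}\label{lem:decouple}
There are a constant $C$ and a function $\chi$ with $\chi(L)\to0$ as $L\to\infty$, both depending only on $d$, with the following property. Let $r\ge1$, $s>0$ and $0<L<r$, and let $(F_z)_{z\in S_r}$ be a jointly measurable family of events in $\cF_{r-L}$. Let $W$ be an event on which there exists $x\in Z_o\cap S_{r+s}$ such that $F_z$ occurs for all $z\in S_r\cap B(x^{(r)},1)$. Then
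\[
\PP(W)\le Ce^{-\eps r}q(s)\Big(\sup_{z\in S_r}\PP_z(F_z)+\chi(L)\Big).
\]
\end{lemma}

\begin{proof}
Let $D_z$ be the event that $x^{(r)}\in B(z,1)$ for some $x\in Z_o\cap S_{r+s}$. Since $\cH^n(S_r\cap B(y,1))\ge c$ for $y\in S_r$, we have $\PP(W)\le C\int_{S_r}\PP(D_z\cap F_z)\,dz$. As $\cH^n(S_r)\le Ce^{nr}$, it suffices to prove
\begin{equation}\label{eq:onez}
\PP(D_z\cap F_z)\le Ce^{-\alpha r}q(s)\big(\PP_z(F_z)+\chi(L)\big).
\end{equation}
Split the hyperplanes into $\cN\coloneqq[B(z,2)]$, $\cI\coloneqq[B_r]\setminus\cN$ and the remaining set $\cO$. Consider the events
\[
N\coloneqq\{\eta(\cN)=0\},\qquad I\coloneqq\{\eta(\sep z\setminus\cN)=0\},
\]
and the event $O$ that there is $x\in S_{r+s}$ with $x^{(r)}\in B(z,1)$ such that no hyperplane of $\eta$ in $\cO$ separates $x^{(r)}$ from $x$. These events depend on the restrictions of $\eta$ to $\cN$, $\cI$ and $\cO$, respectively. Since $\nu(\cN)$ is a finite constant, $\PP(N)\ge c$ and $\PP(I)\le Ce^{-\alpha r}$. A hyperplane outside $\cN$ has all of $B(z,1)$ strictly on one side, so $D_z\subset I\cap O$.

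Suppose $O\cap N$ occurs, with $x$ as in the definition of $O$. No hyperplane of $\eta$ meets $[z,x^{(r)}]$, and by Lemma \ref{lem:obtuse} no hyperplane in $\cI$ meets $[x^{(r)},x]$. So $x$ lies in the cell of $z$, and $d_h(z,x)\ge s$. Isometry invariance gives $\PP(O)\PP(N)\le q(s)$. As $O$ is independent of $I\cap F_z$,
\[
\PP(D_z\cap F_z)\le Cq(s)\,\PP(I\cap F_z).
\]

Let $\cN'\coloneqq\cN\cap[B_{r-L}]$. The event $I\cap F_z\cap\{\eta(\cN')=0\}$ is independent of the restriction of $\eta$ to $\cN\setminus\cN'$, and $I\cap N\subset\{z\in Z_o\}$. Hence
\[
\PP(I\cap F_z)\le\frac{\PP(I\cap F_z\cap N)}{\PP(N)}+\PP(I)\,\alpha\nu(\cN')\le Ce^{-\alpha r}\big(\PP_z(F_z)+\nu(\cN')\big).
\]
In a suitably rotated Klein model centred at $z$, the ball $B_{r-L}$ lies in the half-space $\Pi_L$ of points with first coordinate at least $\tanh L$. So $\nu(\cN')\le\chi(L)\coloneqq\nu(\cN\cap[\Pi_L])$, which depends only on $d$ and $L$. A hyperplane meeting every $\Pi_L$ has the boundary point $(1,0,\dots,0)$ in its closure. By rotation invariance such hyperplanes form a null set. Thus $\chi(L)\to0$, and \eqref{eq:onez} follows.
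\end{proof}

\begin{lemma}\label{lem:thin}
Fix $\delta,\xi,\beta_0>0$ and $h\ge3\delta$. There are $u,R_0>0$ such that, whenever $R\ge R_0$ and $|\eps|R\le\beta_0$,
\[
\PP\big(\cH^d(Z_o\cap B(x,5\delta R))<uR^2\text{ for some }x\in Z_o\cap S_{hR}\big)\le\xi\,q(\delta R).
\]
\end{lemma}

\begin{proof}
For $\delta R\ge1$, Lemma \ref{lem:decouple} applies to this event with $r=(h-\delta)R$, $s=L=\delta R$ and
\[
F_z\coloneqq\{\cH^d(Z_o\cap B_{r-L}\cap B(z,3\delta R))<uR^2\}.
\]
The probability $\PP_z(F_z)$ does not depend on $z\in S_r$. By passing to subsequences, it suffices to show that its upper limit in the window tends to $0$ as $u\downarrow0$, uniformly in $|\beta|\le\beta_0$.

Fix a continuous function $f\not\equiv0$ with values in $[0,1]$ and support in $[h-3\delta,h-\frac52\delta]$. For $0<\theta<\delta/2$ put $f_\theta(t)\coloneqq(1-t/\theta)_+$ and
\[
Y\coloneqq R^{-2}\int_{Z_o}f\Big(\frac{(y|z)}R\Big)\,f_\theta\Big(\frac{|y|-(y|z)}R\Big)\,dy .
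\]
Points $y$ contributing to $Y$ satisfy $|y|\le r-L$ and $d_h(y,z)=|y|+r-2(y|z)\le3\delta R$. Hence $F_z\subset\{Y<u\}$. Integrating \eqref{eq:spheres} with $k=2$ over $h_2$ gives
\[
\lim\EE_zY=b_d\int f(\tau)\,d\tau\int_0^\theta f_\theta(t)e^{-\beta t}\,dt\ge c_0\theta .
\]
In the same way, \eqref{eq:spheres} with $k=3$ expresses $\lim\EE_zY^2$ as a sum of two terms, corresponding to $i=1,2$ in $K_{h_3}$. For $i=1$ the third leaf is attached to the path from the root to the first leaf, and the term equals $(\lim\EE_zY)^2$. For $i=2$ it is attached to the edge leading to the second leaf. The three edges off the path to the first leaf then have length at most $\theta$, so this term is at most $C_0\theta^3$. The constants $c_0,C_0$ depend on neither $\theta$ nor $\beta\in[-\beta_0,\beta_0]$. For $u\le c_0\theta/2$, Chebyshev's inequality gives $\limsup\PP_z(F_z)\le4C_0\theta/c_0^2$. Since $\theta$ can be arbitrarily small, the proof is complete.
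\end{proof}

\begin{lemma}\label{lem:apriori}
Fix $\beta_0>0$. There is $C$ such that $q(R)\le C/R$ whenever $R>0$ and $|\eps|R\le\beta_0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:thin} with $\delta=1$, $h=3$ and $\xi=\frac16$. If $\rho\ge3R$, then either the event in that lemma occurs or $V_{8R}\ge uR^2$. By \eqref{eq:basic}, $\EE V_{8R}\le CR$. Markov's inequality shows that $Q(R)\coloneqq Rq(R)$ satisfies $Q(3R)\le\frac12Q(R)+C_1$ for $R\ge R_0$ with $|\eps|R\le\beta_0$. Since $Q\le3R_0$ on $(0,3R_0]$, induction gives $Q(R)\le\max\{3R_0,2C_1\}$ whenever $|\eps|R\le\beta_0$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:radius} and Corollary \ref{cor:theta}}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
By rotation invariance, $\EE X_R^k=\EE X_R\cdot\EE_zX_R^{k-1}$ for $z\in S_R$. So \eqref{eq:basic}, \eqref{eq:spheres} and Lemma \ref{lem:treeint} give
\[
R\,\EE(X_R/R)^k\to a_de^{-\beta}k!\,\sigma_\beta^{k-1}=\Theta_\beta\,k!\,\sigma_\beta^k,\qquad k\ge1.
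\]
These are the moments of $\Theta_\beta$ times the exponential law with mean $\sigma_\beta$. By Lemma \ref{lem:mom},
\begin{equation}\label{eq:exp}
R\,\PP(X_R>uR)\to\Theta_\beta\,e^{-u/\sigma_\beta},\qquad u>0 .
\end{equation}
Letting $u\downarrow0$ shows that $\liminf Rq(R)\ge\Theta_\beta$.

For the upper bound let $0<\delta<\frac14$ and $u>0$. Put $R'\coloneqq(1-2\delta)R$, $r\coloneqq(1-\delta)R$ and $F\coloneqq\{X_{R'}\le uR'\}\in\cF_{R'}$. Let $z\in S_r$ and $z'\coloneqq z^{(R')}$. By Lemma \ref{lem:obtuse}, $\nu(\sep z\setminus[B_{R'}])\ge\delta R-C$, and $\eta$ restricted to this set is independent of $\cF_{R'}$. Hence
\[
\PP(F,\,z\in Z_o)\le Ce^{-\alpha\delta R}\,\PP(F,\,z'\in Z_o).
\]
Together with rotation invariance, \eqref{eq:basic} and Lemma \ref{lem:apriori}, this gives
\[
\PP_z(F)\le C\,\PP_{z'}(F)=C\,\frac{\EE[X_{R'};F]}{\EE X_{R'}}\le CuR'q(R')\le Cu .
\]
Lemma \ref{lem:decouple} with $s=L=\delta R$ and $F_z=F$, combined with Lemma \ref{lem:apriori}, now shows that $\limsup R\,\PP(\rho\ge R,\,F)\le Cu/\delta$. We bound the probability of the complement of $F$ by \eqref{eq:exp} at radius $R'$ and obtain
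\[
\limsup Rq(R)\le\frac{\Theta_{(1-2\delta)\beta}}{1-2\delta}+\frac{Cu}\delta .
\]
Letting $u\downarrow0$ and then $\delta\downarrow0$ proves $Rq(R)\to\Theta_\beta$. Since $X_R>0$ implies $\rho\ge R$, the exponential limit law follows on dividing \eqref{eq:exp} by $Rq(R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:theta}]
Since $\gamma_c=n^2\omega_d/(2\omega_{d-1})$, the claim is that $\PP(\rho=\infty)/|\eps|\to2a_d/b_d$ as $\eps\uparrow0$. Let $\beta_0>0$ and put
\[
R\coloneqq\frac{\beta_0}{|\eps|},\qquad\Theta'\coloneqq\frac{\Theta_{-\beta_0}}{\beta_0}=\frac{2a_d}{b_d(1-e^{-\beta_0})}.
\]
By Theorem \ref{thm:radius}, $q(R)/|\eps|\to\Theta'$. Letting $\beta_0\to\infty$ gives the upper bound.

For the lower bound put $\widehat X_r\coloneqq X_r/\EE X_r$. For $2\le r\le s$ and $y\in S_s$, \eqref{eq:basic} and Lemma \ref{lem:gromov} give
\[
\EE\widehat X_r\widehat X_s=\frac1{\cH^n(S_r)}\int_{S_r}e^{\alpha(x|y)}\,dx=\frac{b_d}{a_d}\int_0^re^{\eps\tau}\,d\tau+O(1),
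\]
uniformly in $r$, $s$ and $\eps\in[-\frac12,0]$. Here part (b) of that lemma is used where $(x|y)\in[1,r-1]$, and part (a) elsewhere. Consequently, for $s\ge R\ge2$,
\[
\EE(\widehat X_s-\widehat X_R)^2=\frac{b_d}{a_d}\int_R^se^{\eps\tau}\,d\tau+O(1)\le C\big(e^{-\beta_0}/|\eps|+1\big),
\]
with $C$ depending only on $d$. For $u>0$, Chebyshev's inequality yields
\[
q(s)\ge\PP(\widehat X_s>0)\ge\PP(\widehat X_R>u/|\eps|)-Cu^{-2}\big(|\eps|e^{-\beta_0}+\eps^2\big).
\]
The right-hand side does not depend on $s$, so it is also a lower bound for $\PP(\rho=\infty)$. Since $\EE X_R\to a_de^{\beta_0}$, \eqref{eq:exp} shows that $\PP(\widehat X_R>u/|\eps|)/|\eps|\to\Theta'e^{-u\Theta'}$. Thus
\[
\liminf_{\eps\uparrow0}\frac{\PP(\rho=\infty)}{|\eps|}\ge\Theta'e^{-u\Theta'}-Cu^{-2}e^{-\beta_0}.
\]
Let $\beta_0\to\infty$ and then $u\downarrow0$.
\end{proof}

\section{The scaling limit: Proof of Theorem \ref{thm:crt} and its corollary}\label{sec:crt}

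In this section $\gamma=\gamma_c$, so $Z_o$ is almost surely compact. Put
\[
\bn_R\coloneqq\frac{b_dR}{4a_d}\,\PP(\cZ_R\in\cdot\,).
\]
By Theorem \ref{thm:radius},
\begin{equation}\label{eq:height}
\bn_R(\hgt\ge h)\to\frac1{2h}=\bn(\hgt\ge h),\qquad h>0 .
\end{equation}
Given a space $\cX$ with measure $\mathsf m$ of total mass $M>0$, let $\zeta_1,\zeta_2,\dots$ be independent points with law $\mathsf m/M$.

\begin{lemma}\label{lem:fdd}
Let $s>0$ and $k\ge1$. Then $\bn_R(M>s)\to\bn(M>s)$, and the law of $(M,T(\zeta_1,\dots,\zeta_k))$ under $\bn_R(\,\cdot\mid M>s)$ converges weakly to its law under $\bn(\,\cdot\mid M>s)$.
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be bounded and continuous on $\MM_k$, and put $\Phi(\cX)\coloneqq M^{-k}\int\phi(T(\bx))\,\mathsf m^{\otimes k}(d\bx)$. Let $M_h$ and $\Phi_h$ be the values of $M$ and $\Phi$ for the closed ball of radius $h$ around the root, with the restricted measure. For $j\ge k$, regard $\phi$ as a function of the upper left block of a matrix in $\MM_j$. By \eqref{eq:balls} and \eqref{eq:legall},
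\[
\bn_R[M_h^j\Phi_h]\to4^{j-1}\int_{\{\hgt\le h\}}\phi\,d\lambda_j=\bn[M_h^j\Phi_h].
\]
By Lemma \ref{lem:treeint}, the limit is at most $C^jj!$. Lemma \ref{lem:mom}, applied to $\pi_R=\bn_R[\Phi_h;M_h\in\cdot\,]$, gives
\[
\bn_R[f(M_h)\Phi_h]\to\bn[f(M_h)\Phi_h]
\]
for bounded continuous $f$ vanishing near $0$. On $\{\hgt<h\}$ we have $M_h=M$ and $\Phi_h=\Phi$. So \eqref{eq:height} allows us to let $h\to\infty$, and $\bn_R[f(M)\Phi]\to\bn[f(M)\Phi]$. Since $M$ has no atoms under $\bn$, approximation from above and below gives $\bn_R[f(M)\Phi;M>s]\to\bn[f(M)\Phi;M>s]$ for every bounded continuous $f\ge0$. This implies both claims.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
For $R=2\sqrt{v/b_d}$ we have $\{V>v\}=\{M(\cZ_R)>1\}$. By Lemma \ref{lem:fdd}, $\PP(V>v)\sim\frac{4a_d}{b_dR}(2\pi)^{-1/2}$, which is the assertion.
\end{proof}

Let $\underline{\mathsf m}(\delta)\coloneqq\inf_{x\in\cX}\mathsf m(B(x,\delta))$.

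\begin{lemma}\label{lem:lower}
For all $s,\delta>0$ we have $\lim_{u\downarrow0}\limsup_{R\to\infty}\bn_R(M>s,\ \underline{\mathsf m}(11\delta)<u)=0$.
\end{lemma}

\begin{proof}
Let $u<s$ and let $J\ge3$ be an integer. If $\hgt<3\delta$, every ball of radius $11\delta$ is the whole space, so the event cannot occur. By \eqref{eq:height}, the case $\hgt\ge J\delta$ contributes at most $1/(2J\delta)$ in the limit.

In the remaining case, the convexity of $Z_o$ shows that every point of $\cZ_R$ is within distance $6\delta$ of a point of $\cZ_R$ at height $j\delta$ for some $j\in\{3,\dots,J\}$. On the event in question, some ball of radius $5\delta$ around such a point therefore has mass less than $u$. Apply Lemma \ref{lem:thin} with $h=j\delta$ and $\xi=J^{-2}$ for each $j$. For small $u$ and large $R$, this case contributes at most $CJ\xi Rq(\delta R)\le C/(J\delta)$, where $C$ depends only on $d$. Let $J\to\infty$.
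\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crt}]
Let $\cX[k]$ be the subspace of $\cX$ formed by the root and $\zeta_1,\dots,\zeta_k$, with measure $\frac Mk\sum_{i\le k}\delta_{\zeta_i}$. It is a continuous function of $(M,T(\zeta_1,\dots,\zeta_k))$. By Lemma \ref{lem:fdd}, its law under $\bn_R(\,\cdot\mid M>s)$ converges to its law under $\bn(\,\cdot\mid M>s)$.

Suppose that $M\le M_0$ and $\underline{\mathsf m}(\delta)\ge u$. Choose a maximal set of points with mutual distances greater than $2\delta$. Its Voronoi cells partition $\cX$ into at most $M_0/u$ sets, each of diameter at most $4\delta$ and mass at least $u$. Consider the event that every cell contains one of $\zeta_1,\dots,\zeta_k$ and that the masses given to the cells by the two measures differ by at most $\delta$ in total. By Chebyshev's inequality, its probability tends to one as $k\to\infty$, at a rate depending only on $M_0,u,\delta$. On this event $d_{\rm GHP}(\cX,\cX[k])\le10\delta$.

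Under the conditional laws, $M$ is tight by Lemma \ref{lem:fdd} and $1/\underline{\mathsf m}(\delta)$ is tight by Lemma \ref{lem:lower}. Hence, for every $\delta>0$,
\[
\lim_{k\to\infty}\limsup_{R\to\infty}\bn_R\big(d_{\rm GHP}(\cX,\cX[k])>10\delta\bigm|M>s\big)=0 .
\]
The same estimate shows that $\cT[k]\to\cT$ in probability under $\bn(\,\cdot\mid M>s)$, because $\cT$ is compact and its measure has full support. The first convergence now follows from the approximation theorem for weak convergence \cite[Theorem 3.2]{Bill}.

For the second, let $\Psi$ be bounded and continuous. The height is continuous and has no atoms under $\bn$, so the first part and Lemma \ref{lem:fdd} give
\[
\bn_R[\Psi;\,M>s,\ \hgt\ge1]\to\bn[\Psi;\,M>s,\ \hgt\ge1].
\]
Taking $\Psi=1$ and subtracting from \eqref{eq:height}, we find that $\bn_R(M\le s,\ \hgt\ge1)\to\bn(M\le s,\ \hgt\ge1)$. This limit tends to $0$ as $s\downarrow0$. Hence $\bn_R[\Psi;\hgt\ge1]\to\bn[\Psi;\hgt\ge1]$, and division by $\bn_R(\hgt\ge1)$ completes the proof.
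\end{proof}

\end{document}
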